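\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\setlist[itemize]{noitemsep}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}

\title{A Short Proof that Hub Labeling Is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hub labeling (HL) and hierarchical hub labeling (HHL) answer distance queries
from lists stored at the vertices of a graph. Babenko, Goldberg, Kaplan,
Savchenko, and Weller proved that minimizing the total size of these lists is
NP-hard for both, in directed and in undirected graphs. We obtain all four cases,
with unit lengths, from one construction: the incidence graph of a Vertex Cover
instance with at most three additional vertices. The analysis consists of one
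count and one explicit labeling. The same method gives hardness for undirected
graphs with unique shortest paths.
\end{abstract}

\section{Introduction}

Shortest path distances can be precomputed in a form that lets a query read only
two lists, one for each endpoint. Let $H$ be a graph with nonnegative rational
edge lengths and no cycle of length zero. A labeling assigns to each vertex $x$
two sets of vertices, called \emph{hubs}: a forward label $L_f(x)$ and a backward
label $L_b(x)$. A hub $h$ \emph{covers} the pair $[x,y]$ if
$h\in L_f(x)\cap L_b(y)$ and $h$ lies on a shortest $x$--$y$ path, that is,
$\dist(x,h)+\dist(h,y)=\dist(x,y)$. A \emph{hub labeling} (HL)~\cite{CHKZ,GPPR}
covers every pair $[x,y]$ with $y$ reachable from $x$, including the pairs
$[x,x]$. Its \emph{size} is $|L|=\sum_x(|L_f(x)|+|L_b(x)|)$. In an undirected
graph each vertex has a single label $L(x)=L_f(x)=L_b(x)$, and
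$|L|=\sum_x|L(x)|$.

A labeling \emph{respects} a linear order of the vertices by importance if every
hub of $x$ is at least as important as $x$. An HL that respects some order is
\emph{hierarchical} (an HHL)~\cite{ADGW}. Given $H$ and an integer $k$, the
\emph{HL problem} asks whether $H$ has an HL with $|L|\le k$. The \emph{HHL
problem} asks the same for an HHL.

Weller~\cite{Weller} proved that the undirected HL problem is NP-complete.
Babenko et al.~\cite[Section~6]{BGKSW} proved NP-completeness of both problems, in
undirected and in directed graphs, with unit lengths. They also observed that the
undirected problems stay hard for lengths that make shortest paths unique. Their
proof has three reductions. The undirected one, like Weller's, attaches a path to
each vertex of a Vertex Cover instance and adds a large star. Its analysis takes
six lemmas, three of which are exchange arguments that bring an optimal labeling
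to a normal form. Directed HHL is then reduced from undirected HHL by means of
canonical labelings, and directed HL has a gadget of its own.

Two further hardness proofs address related questions. White~\cite{White} treats
the maximum label size in directed graphs. Angelidakis, Makarychev, and
Oparin~\cite{AMO} prove $\Omega(\log n)$ hardness of approximation for HL in
$n$-vertex graphs with multiple shortest paths. Their reduction, from Set Cover,
uses many copies of a root together with auxiliary vertices.

This paper gives a simpler proof of the NP-completeness results of~\cite{BGKSW}:
\begin{itemize}
\item The HL and HHL problems are NP-complete with unit lengths, both in
undirected graphs and in directed acyclic graphs (Theorem~\ref{thm:main}). The
four cases share one lower bound and one upper bound.
\item Both problems are NP-complete in undirected graphs with unique shortest
paths (Theorem~\ref{thm:unique}).
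\end{itemize}
Our lower bounds count the hubs of an arbitrary labeling as it stands, so they
need no star, no normal form, and no canonical labelings. The only outside result
we use is the NP-completeness of Vertex Cover.

Several ingredients come from earlier work. The closest is the directed HL
reduction of~\cite{BGKSW}, from which we take the accounting by mandatory hubs and
the idea of storing the vertex cover in the label of a source. Our directed graph
is theirs with all out-neighbors of the source merged into one vertex. The merge
lets the optimal labeling be hierarchical, and it leaves so few vertices outside
the incidence graph that the directions can be dropped at a cost of two
non-mandatory hubs. Paths of the form root--set--element also appear
in~\cite{White,AMO}. A vertex that covers all irrelevant pairs appears
in~\cite{Weller,BGKSW}, and Weller also extracts a cover by adding an endpoint of
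each expensive edge. The graph in Section~\ref{sec:unique} is a weighted
modification of the undirected gadget of~\cite{Weller,BGKSW}.

\section{Preliminaries}

\subsection{Vertex Cover}

Let $\tau(G)$ be the minimum size of a vertex cover of a simple undirected graph
$G=(V,E)$. Given $G$ and $k$, deciding whether $\tau(G)\le k$ is
NP-complete~\cite{Karp}. We may assume $E\neq\emptyset$. For $D\subseteq V$, let
$F(D)$ be the set of edges with no endpoint in $D$. Adding to $D$ one endpoint of
each such edge gives a vertex cover, so
\begin{equation}\label{eq:vc}
|D|+|F(D)|\ge\tau(G).
\end{equation}

\subsection{Mandatory Hubs and Excess}

In every graph $H$ that we construct, each edge is the only shortest path from its
first endpoint to its second. (We use the word edge for arcs as well.) We assume
this property in the rest of the section. Pairs are ordered if $H$ is directed and
unordered otherwise. A pair $[x,y]$ with $x\ne y$ is \emph{adjacent} if $H$ has an
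edge from $x$ to $y$, and \emph{nonadjacent} if not.

Let $L$ be an HL of $H$. Since $[x,x]$ is covered, every vertex is its own hub.
Every other label entry belongs to exactly one pair of distinct vertices, where
the two possible \emph{entries of $[x,y]$} are
\[
y\in L_f(x)\qquad\text{and}\qquad x\in L_b(y).
\]
A pair that is covered by one of its own endpoints has at least one entry in $L$.
In particular, every adjacent pair has one. Define the \emph{excess} $\ex[x,y]$ to
be the number of entries of $[x,y]$ in $L$, minus one if the pair is adjacent.
Then all excesses are nonnegative, and
\begin{equation}\label{eq:size}
|L|=M(H)+\sum_{[x,y],\;x\neq y}\ex[x,y].
\end{equation}
Here $M(H)$ counts the mandatory hubs: if $H$ has $n$ vertices and $m$ edges, then
$M(H)=2n+m$ in the directed case and $M(H)=n+m$ in the undirected case.

\begin{lemma}\label{lm:path}
If $(z,r,v)$ is the only shortest $z$--$v$ path and $v\in L_f(r)$, then
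$\ex[z,v]+\ex[r,v]\ge1$.
\end{lemma}
\begin{proof}
If $z$ or $v$ covers the nonadjacent pair $[z,v]$, then $\ex[z,v]\ge1$. Otherwise
$r$ covers it, so $r\in L_b(v)$ and both entries of $[r,v]$ are present.
\end{proof}

Given an order of the vertices, its \emph{base labeling} makes every vertex its
own hub and gives each adjacent pair one entry, the one whose hub is the more
important endpoint. It has size $M(H)$, respects the order, and covers the pairs
$[x,x]$ and the adjacent pairs.

\section{NP-Completeness}

Both problems are in NP, since a labeling and an order have polynomial size and
can be checked against the distance matrix. For hardness, fix a graph $G=(V,E)$.

\subsection{Unit Lengths}\label{sec:unit}

The directed version of $H$ has the vertex set $\{z,r\}\cup V\cup E$ and the edges
\[
z\to r,\qquad r\to v\quad(v\in V),\qquad v\to e\quad(e\in E,\ v\in e).
\]
For the undirected version, drop the directions and add a vertex $s$ adjacent to
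all of $V\cup E$ (Figure~\ref{fig:H}). Every length is $1$.

In both versions the only neighbor of $z$ is $r$, and the other neighbors of $r$
are the vertices of $V$. So for $v\in V$ the only shortest $z$--$v$ path is
$(z,r,v)$. For $e\in E$, the shortest $r$--$e$ and $z$--$e$ paths are exactly the
paths $(r,v,e)$ and $(z,r,v,e)$ with $v\in e$. The next two lemmas apply to both
versions.

\begin{figure}[t]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=0pt,minimum size=6mm}]
\node (z) at (0,0) {$z$};
\node (r) at (1.5,0) {$r$};
\node (u) at (3,1.1) {$u$};
\node (v) at (3,0) {$v$};
\node (w) at (3,-1.1) {$w$};
\node (e) at (4.8,0.55) {$e$};
\node (f) at (4.8,-0.55) {$f$};
\node[dashed] (s) at (7,0) {$s$};
\foreach \a/\b in {z/r,r/u,r/v,r/w,u/e,v/e,v/f,w/f} \draw[->] (\a) -- (\b);
\foreach \a in {v,e,f} \draw[dashed] (s) -- (\a);
\draw[dashed] (s) to[bend right=25] (u);
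\draw[dashed] (s) to[bend left=25] (w);
\end{tikzpicture}
\caption{The graph $H$ when $G$ has two edges, $e=\{u,v\}$ and $f=\{v,w\}$. The
undirected version ignores the arrowheads and includes the dashed part.}
\label{fig:H}
\end{figure}

\begin{lemma}\label{lm:lower}
Every HL of $H$ has size at least $M(H)+\tau(G)$.
\end{lemma}
\begin{proof}
Let $D=V\cap L_f(r)$. For each $v\in D$, Lemma~\ref{lm:path} gives
$\ex[z,v]+\ex[r,v]\ge1$. For each $e\in F(D)$, neither endpoint of $e$ is in
$L_f(r)$, so the nonadjacent pair $[r,e]$ is covered by $r$ or by $e$, and
$\ex[r,e]\ge1$. All these pairs are distinct, so the total excess is at least
$|D|+|F(D)|$. Now apply \eqref{eq:vc} and~\eqref{eq:size}.
\end{proof}

\begin{lemma}\label{lm:upper}
The graph $H$ has an HHL of size $M(H)+\tau(G)$ in the directed case and of size
$M(H)+\tau(G)+2$ in the undirected case.
\end{lemma}
\begin{proof}
Let $C$ be a minimum vertex cover of $G$. Order the vertices by decreasing
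importance as
\[
s\ \text{(if present)},\quad C,\quad r,\quad z,\quad V\setminus C,\quad E,
\]
arbitrarily within each set. Take the base labeling and add $C$ to $L_f(z)$. In
the undirected case also add $s$ to $L(r)$ and $L(z)$, so that $s$ is in every
label. The result respects the order and has the stated size. It remains to check
the nonadjacent pairs.
\begin{itemize}
\item A pair $[z,v]$ with $v\in V$ is covered by $v$ if $v\in C$, and by $r$
otherwise.
\item The pairs $[r,e]$ and $[z,e]$ with $e\in E$ are covered by an endpoint of
$e$ in $C$.
\end{itemize}
In the directed case no other nonadjacent pair is joined by a path. In the
undirected case every other nonadjacent pair either contains $s$ or consists of
two neighbors of $s$, so $s$ covers it.
\end{proof}

\begin{theorem}\label{thm:main}
The HL and HHL problems are NP-complete in undirected graphs and in directed
acyclic graphs, even if every edge has length $1$.
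\end{theorem}
\begin{proof}
Every HHL is an HL, so Lemmas~\ref{lm:lower} and~\ref{lm:upper} bound both optima.
In the directed case $H$ is acyclic and both optima equal $M(H)+\tau(G)$, which is
at most $M(H)+k$ exactly when $\tau(G)\le k$. In the undirected case, build $H$
from three disjoint copies of $G$. Both optima then lie between $M(H)+3\tau(G)$
and $M(H)+3\tau(G)+2$, so each is at most $M(H)+3k+2$ exactly when $\tau(G)\le k$.
In either case $H$ and the threshold are computable in polynomial time.
\end{proof}

\subsection{Unique Shortest Paths}\label{sec:unique}

The graph $H$ encodes the choice of an endpoint of $e$ as a choice between two
shortest paths. To avoid such ties, we split $r$ into one vertex for each $v\in V$
and keep the edges of $G$ as edges. The undirected graph $H'$ has the vertex set
$\{s,z\}\cup V\cup\{r_v\mid v\in V\}$ and the following edges:
\begin{itemize}
\item $\{r_v,v\}$ for each $v\in V$, of length $2$;
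\item $\{z,r_v\}$ for each $v\in V$, and the edges of $G$, of length $5$;
\item $\{s,x\}$ for each vertex $x\ne s$, of length $4$.
\end{itemize}

The edges of length $2$ form a matching. Hence a path with two or more edges has
length at least $6$, and each edge is the only shortest path between its
endpoints. A path with two or more edges that avoids $s$ has length at least $9$,
unless it is one of the paths
\begin{equation}\label{eq:short}
(z,r_v,v)\quad(v\in V),\qquad\qquad (r_u,u,v),\ (r_v,v,u)\quad(\{u,v\}\in E),
\end{equation}
which have length $7$ and distinct pairs of endpoints. Any nonadjacent pair
$[x,y]$ is joined by the path $(x,s,y)$ of length $8$, and all other $x$--$y$
paths through $s$ are longer. So shortest paths in $H'$ are unique: a nonadjacent
pair uses its path in~\eqref{eq:short} if it has one, and goes through $s$
otherwise.

\begin{lemma}\label{lm:unique}
The smallest HL and the smallest HHL of $H'$ both have size $M(H')+|E|+\tau(G)$.
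\end{lemma}
\begin{proof}
Given an HL $L$, let $D=\{v\in V\mid v\in L(r_v)\}$. For each $v\in D$,
Lemma~\ref{lm:path} gives $\ex[z,v]+\ex[r_v,v]\ge1$. Now let $\{u,v\}\in E$. If
$\ex[r_u,v]=0$, then $u$ covers $[r_u,v]$, so $u\in D$ and $u\in L(v)$. Likewise,
if $\ex[r_v,u]=0$, then $v\in D$ and $v\in L(u)$. If both excesses vanish, then
$\ex[u,v]=1$. Therefore
\[
\ex[r_u,v]+\ex[r_v,u]+\ex[u,v]
\]
is always at least $1$, and it is at least $2$ if $\{u,v\}\in F(D)$. No pair is
counted twice, so the total excess is at least $|D|+|E|+|F(D)|\ge|E|+\tau(G)$.

Conversely, let $C$ be a minimum vertex cover, and take the base labeling of the
order
\[
s,\quad C,\quad \{r_v\mid v\in V\},\quad z,\quad V\setminus C.
\]
It has $s$ in every label, so only the endpoints of the paths~\eqref{eq:short}
remain to be covered. Add $C$ to $L(z)$. Then $[z,v]$ is covered by $v$ if
$v\in C$, and by $r_v$ otherwise. For each $\{u,v\}\in E$, name the endpoints so
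that $v$ is the more important one; then $v\in C$. The base labeling covers
$[r_v,u]$ by $v$, and we cover $[r_u,v]$ by adding $v$ to $L(r_u)$. We have added
$\tau(G)+|E|$ entries, all of which respect the order.
\end{proof}

Each optimum is thus at most $M(H')+|E|+k$ exactly when $\tau(G)\le k$, which
proves the following.

\begin{theorem}\label{thm:unique}
The HL and HHL problems are NP-complete in undirected graphs, even if shortest
paths are unique and have at most two edges.
\end{theorem}

\section{Concluding Remarks}

In both reductions the hardness comes from Lemma~\ref{lm:path}. The mandatory
entry of the pair $[r,v]$ can serve the path that arrives from $z$ or the paths
that continue beyond $v$. Serving both costs one more entry, and this is the price
of putting $v$ in the vertex cover.

Mandatory hubs make up a constant fraction of an optimal labeling in our
instances. The reductions therefore do not give the logarithmic inapproximability
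of HL proved in~\cite{AMO}, and they do not bear on the question
in~\cite{BGKSW} of a polylogarithmic approximation for HHL.

\end{document}
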